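\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{que}{Question}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Bochner--Riesz means on stratified groups]{On pointwise convergence of Bochner--Riesz means on stratified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

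\begin{abstract}
For every sub-Laplacian $L$ on a stratified group $G$ of step two, we find an exponent $p>2$ such that
$$\lim_{R\to\infty}(1-L/R)_+^\la f=f\quad\text{a.e.}$$
for all $f\in L^p(G)$ and all $\la>0$. In every step greater than two we exhibit a group for which no such exponent exists. The convergence comes from a weighted estimate for the maximal operator, which rests on a trace-type inequality for unitary representations.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a stratified Lie group of homogeneous dimension $Q$, let $X_1,\dots,X_d$ be a basis of the first layer of its Lie algebra, and let $L=-\sum X_j^2$. The Bochner--Riesz means of order $\la>0$ and their maximal operator are
$$
T_R^\la f=(1-L/R)_+^\la f,\qquad T_*^\la f=\sup_{R>0}|T_R^\la f|.
$$
We are interested in the exponents $p\ge2$ for which
\begin{equation}\label{conv}
\lim_{R\to\infty}T_R^\la f=f\quad\text{a.e.}\qquad\forall f\in L^p(G).
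\end{equation}

For $G=\R^d$, Carbery, Rubio de Francia and Vega \cite{CRV} proved \eqref{conv} when $\la>\max\{d(\frac12-\frac1p)-\frac12,0\}$. In particular, means of every positive order converge if $2\le p\le\frac{2d}{d-1}$. On a general stratified group, Mauceri and Meda \cite{MM} showed that $T_*^\la$ is bounded on $L^p$ for $\la>(Q-1)(\frac12-\frac1p)$. The factor $Q-1$ has been lowered on many groups; see \cite{HM} and \cite{Si}, and see \cite{MNSS} for recent progress on norm convergence. For a fixed $p>2$, such maximal bounds say nothing about small orders.

Gorges and M\"uller \cite{GM} reached all positive orders on the Heisenberg groups, for $p\le\frac{2Q}{Q-1}$. Horwich and Martini \cite{HM} did so on groups of Heisenberg type, in a smaller range of $p>2$. Both proofs depend on explicit formulas on the dual of the group. The introduction of \cite{HM} singles out the following problem for other groups, and calls it particularly elusive.

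\begin{que}
Given $G$ and $L$, is there $p>2$ such that \eqref{conv} holds for every $\la>0$?
\end{que}

We show that the answer is always positive in step two, with no nondegeneracy assumption on the group.

\begin{thm}\label{main}
For every $d$ there is $\al_0=\al_0(d)\in(0,1]$ with the following property. Let $G$ have step two and first layer of dimension $d$, and let $L$ be any sub-Laplacian as above. Then \eqref{conv} holds for all $\la>0$ and $2\le p<\frac{2Q}{Q-\al_0}$.
\end{thm}

The assumption on the step cannot be relaxed.

\begin{thm}\label{counter}
For every $s\ge3$ there are a stratified group $G$ of step $s$ and a sub-Laplacian on $G$ with the following property. If $2<p<\infty$ and $0<\la<\frac1{12}(\frac12-\frac1p)$, then some $f\in L^p(G)$ satisfies
$$\limsup_{R\to\infty}|T_R^\la f|=\infty$$
on a set of positive measure.
\end{thm}

\begin{rmk}
The proof gives no explicit value of $\al_0$, so Theorem~\ref{main} does not enlarge the known ranges on groups of Heisenberg type. We have not optimized the constant $\frac1{12}$. The function in Theorem~\ref{counter} is a sum, convergent in $L^p$, of $L^2$ functions whose spectra tend to infinity. Each $T_R^\la f$ is therefore a finite sum.
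\end{rmk}

We deduce Theorem~\ref{main} from a weighted inequality. Let $|g|$ be a homogeneous norm on $G$, and let $w_\al(g)=|g|^{-\al}$.

\begin{thm}\label{weighted}
Let $G$, $L$ and $\al_0$ be as in Theorem~\ref{main}. If $0\le\al<\al_0$ and $\la>0$, then
\begin{equation}\label{wmax}
\|T_*^\la f\|_{L^2(w_\al)}\le C\|f\|_{L^2(w_\al)}.
\end{equation}
Moreover $T_R^\la f\to f$ a.e.\ for every $f\in L^2(w_\al)$.
\end{thm}

Our plan is the one that Chen, He, Li and Yan \cite{CHLY} carry out for cone multipliers, and which originates in \cite{CRV}. One places $L^p$ in a sum of weighted $L^2$ spaces and passes to a square function. The weight is then read as fractional regularity in the frequency variables, where a trace inequality applies. As in \cite{CHLY}, we slice the frequency space in order to treat the different variables separately.

In \cite{CHLY} the trace inequality is paired with a localization of the kernel at a known scale. On a general group of step two, the distance that a wave travels along the center depends on its state in an infinite-dimensional representation, and we have no formula for it. We therefore combine the trace inequality and the localization in one statement, Proposition~\ref{trace}, and prove it for all unitary representations at once.

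This statement resembles the averaging lemmas of kinetic theory \cite{GLPS}. Its proof borrows the iterated $TT^*$ method of \cite{CNSW}, integration by parts in the manner of Malliavin, and Kato's adiabatic transport \cite{Ka}. Uniformity comes from Noetherian arguments, as in \cite{NY} and \cite{SS}. The example behind Theorem~\ref{counter} is a Landau--Zener crossing \cite{Ze}.

Section~\ref{sq} reduces the problem to a square function. Section~\ref{tame} collects sublevel set estimates, which lead to the trace lemmas of Section~\ref{tr}. The square function is estimated in Section~\ref{we}, and Theorems~\ref{main} and~\ref{weighted} follow in Section~\ref{pf}. Section~\ref{three} contains the proof of Theorem~\ref{counter}.

\medskip
\noindent{\bf Notations.}
We write $A\les B$ if $A\le CB$, and $A\sim B$ if $A\les B\les A$. The letters $c,C$ denote positive constants that may change from line to line. The symbol $\fint$ denotes an average, $I=[0,1]$, and $\mathbb B=\{g\in G:|g|\le1\}$. The operator $E_j$ averages a function on $I$ over the dyadic intervals of length $2^{-j}$.

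\section{Reduction to square functions}\label{sq}

We use three known facts about stratified groups.
\begin{enumerate}
\item[(a)] For $\la>0$, $T_*^\la$ is bounded on $L^2$ and \eqref{conv} holds with $p=2$ \cite{MM}.
\item[(b)] If $\varphi\in C_c^\infty(\R)$, then $\varphi(L)$ is right convolution with a Schwartz function \cite{Hu}.
\item[(c)] The operator $\cos(s\sqrt L)$ enlarges supports by at most $|s|$ in the Carnot--Carath\'eodory distance \cite{Me}.
\end{enumerate}
By (b) and homogeneity, $T_R^\la f=f*K_R$, where $K_R\in L^2$ depends continuously on $R$ and $\|K_R\|_2=CR^{Q/4}$. For $f\in L^2$, suprema in $R$ may thus be taken over rational $R$.

Until the end of Section~\ref{pf}, $G$ has step two. We choose coordinates $g=(x,u)\in\R^d\times\R^{d'}$ in which
$$
X_j=\p_{x_j}+\tfrac12\sum_k(J_kx)_j\,\p_{u_k},
$$
where the $J_k$ are skew-symmetric and $\|J_k\|\le\frac12$. We take $|g|=|x|+|u|^{1/2}$. For $T>0$ let
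$$
\mathcal G_Tf=\Big(\fint_{-T}^T|e^{itL}f|^2\,dt\Big)^{1/2}.
$$
The main estimate is the following. Its uniformity in $T$ is what allows arbitrarily small orders.

\begin{prop}\label{decay}
There is $a_0=a_0(d)\in(0,\frac12]$ such that
$$
\|\mathcal G_Tf\|_{L^2(\mathbb B)}\les\rho^{-a_0}\|f\|_2
$$
for all $T>0$, $\rho\ge1$ and $f\in L^2$ supported in $\{|g|\ge\rho\}$.
\end{prop}

We prove it in Section~\ref{we}. It controls the maximal operator as follows.

\begin{lm}\label{offdiag}
For $\la>0$ and $f$ as in Proposition~\ref{decay},
$$\|T_*^\la f\|_{L^2(\mathbb B)}\le C_\la\,\rho^{-a_0}\log(2\rho)\|f\|_2.$$
\end{lm}

\begin{proof}
By (a) we may assume that $\rho$ is large. If $R\le\rho^{-4}$, then $\|T_R^\la f\|_\infty\les\rho^{-1}\|f\|_2$.

The Fourier transform of $(1-\zeta^2)_+^\la$ is $O((1+|s|)^{-1-\la})$. By (c), on $\mathbb B$ we have
$$
|T_R^\la f|\les R^{-\la/2}\int_1^\infty s^{-1-\la}|\cos(s\sqrt L)f|\,ds.
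$$
Hence the supremum over $R\ge\rho^{2/\la}$ also contributes $O(\rho^{-1}\|f\|_2)$.

There remain $O_\la(\log\rho)$ intervals $2^k\le R\le2^{k+1}$. Cut $(1-\zeta)_+^\la$ off smoothly on the negative axis. The resulting function again has Fourier transform $O((1+|s|)^{-1-\la})$, so that
$$
\sup_{2^k\le R\le2^{k+1}}|T_R^\la f|\les\int_\R\frac{2^k|e^{itL}f|}{(1+2^k|t|)^{1+\la}}\,dt\les\sum_{l\ge0}2^{-l\la}\,\mathcal G_{2^{l-k}}f.
$$
Proposition~\ref{decay} completes the proof.
\end{proof}

\section{Sublevel sets}\label{tame}

Consider a class of functions from $I$ to real vector spaces of bounded dimension. We call it \emph{tame} if there are a compact set $\mathcal A\subset\R^m$ and a real analytic map $\mathcal X$, from a neighborhood of $\mathcal A\times I$ to some $\R^{m'}$, such that every member of the class has the form
$$
f(\nu)=P\mathcal X(a,\nu),\qquad a\in\mathcal A,\quad P\text{ linear}.
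$$
No bound is imposed on $P$. When we say that a function built from certain data is tame, we mean that all functions so obtained form a tame class. Constants may depend on the class, but not on its members. In the same way, \emph{bounded} means uniformly bounded over the class.

Polynomials of bounded degree are tame. So are derivatives of tame functions, and polynomials of bounded degree, with arbitrary coefficients, in tame functions. The restrictions of tame functions to subintervals, rescaled to $I$, are tame as well, since the endpoints can be added to the parameters.

\begin{lm}\label{tamelm}
{\rm(i)} A tame scalar function $f$ satisfies $\sup|f'|\les\sup|f|$ and
\begin{equation}\label{sub}
\big|\{|f|<\ep\sup|f|\}\big|\les\ep^c,\qquad0<\ep<1.
\end{equation}

{\rm(ii)} Let $f$ be bounded and tame. If $\Theta$ is real analytic near the closure of the set of all values taken in the class, then $\Theta\circ f$ is bounded and tame. If $f$ is matrix valued and $W'=fW$, $W(0)=1$, then $W$ and $W^{-1}$ are bounded and tame.
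\end{lm}

\begin{proof}
(i) We may normalize $|P|=1$. Put $F(a,P,\nu)=P\mathcal X(a,\nu)$. The ring of germs of real analytic functions along a compact segment $\{(a_1,P_1)\}\times I$ is Noetherian \cite{Fr}. The ideals generated by $F,\p_\nu F,\dots,\p_\nu^kF$ therefore stabilize. Near the segment we obtain
\begin{equation}\label{ode}
\p_\nu^NF=\sum_{k<N}b_k\,\p_\nu^kF
\end{equation}
with analytic coefficients $b_k$. By compactness, finitely many such equations, each with bounded coefficients, cover all $(a,P)$.

By Gronwall's inequality, the length of $(f,f',\dots,f^{(N-1)})$ is comparable to one number $\kappa$ throughout $I$, and $|f^{(N)}|\les\kappa$. Thus $I$ splits into $O(1)$ intervals, on each of which $|f^{(k)}|\ges\kappa$ for some $k<N$. The sublevel set form of van der Corput's lemma gives $|\{|f|<\ep\kappa\}|\les\ep^{1/N}$. In particular $\sup|f|\sim\kappa$, and (i) follows.

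(ii) Each component of $f$ solves one of the equations \eqref{ode}. Its initial values are bounded, because $\kappa\sim\sup|f|$. The solution depends analytically on $(a,P)$ and on these values. After a change of $\mathcal A$ and $\mathcal X$ we may therefore write $f=\mathcal X(a,\cdot)$, with no factor $P$. Replace $\mathcal A$ by the closure of the set of parameters that occur. Both assertions now follow from analytic dependence on $a$.
\end{proof}

We also need exponential polynomials $f(t)=\sum p_k(t)e^{z_kt}$ of order $N=\sum(1+\deg p_k)$. For an interval $\mathcal J$ and a subset $E$ of positive measure, Nazarov's inequality \cite{Na} states that
$$
\sup_{\mathcal J}|f|\le e^{|\mathcal J|\max|\operatorname{Re}z_k|}\big(C|\mathcal J|/|E|\big)^{N-1}\sup_E|f|.
$$
(The case of nonconstant $p_k$ follows by letting exponents coalesce.) Hence \eqref{sub} holds on $[-2,2]$ when $N$ and the real parts of the $z_k$ are bounded. The imaginary parts are arbitrary.

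Call a continuous function on a product of boundedly many copies of $I$ and $[-2,2]$ \emph{admissible} if, in each variable with the others frozen, it is tame or an exponential polynomial of this kind.

\begin{lm}\label{adm}
Admissible functions satisfy \eqref{sub}. Consequently $\sup|f|\les\fint|f|$.
\end{lm}

\begin{proof}
Suppose there are $k$ variables. Start at a maximum point of $|f|$ and release the variables one at a time. At each step, outside a set of measure $O(\ep^{c/k})$, the value of $|f|$ stays above $\ep^{1/k}$ times its previous value. Fubini's theorem gives the claim.
\end{proof}

\section{Some trace lemmas}\label{tr}

Let $S$ be a connected Lie group whose Lie algebra $\fs$ has dimension at most $n$. We give $\fs$ a Euclidean norm, which need not be related to the bracket. Let $\pi$ be a unitary representation of $S$ on a Hilbert space $\cH$. For a smooth curve $H:I\to\fs$ define
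$$
A_Hh(\nu)=\fint_{-1}^1\pi(\exp tH(\nu))\,h(t)\,dt,\qquad\|h\|^2=\fint_{-1}^1\|h(t)\|_\cH^2\,dt.
$$
Then $\|A_Hh(\nu)\|_\cH\le\|h\|$ for every $\nu$. We assume throughout that
\begin{equation}\label{bdd}
\|e^{t\ad H(\nu)}\|\le K\qquad(|t|\le1,\ \nu\in I).
\end{equation}

\begin{prop}\label{trace}
Suppose that $H$ is tame and satisfies \eqref{bdd}. Then
\begin{equation}\label{reg}
\|(1-E_j)A_Hh\|_{L^2(I;\cH)}\le C2^{-aj}\|h\|,\qquad j\ge0,
\end{equation}
where $a>0$ and $C$ depend only on $n$, $K$ and the tame class.
\end{prop}

If $S=\R$ and $\pi(s)=e^{is}$, then $A_Hh$ is the Fourier transform of $h$ composed with $H$. Either $H'$ is large, and a trace inequality makes this function small, or $H'$ is moderate, and the function varies slowly. Proposition~\ref{trace} covers both alternatives.

We first observe that $h$ may depend on $\nu$.

\begin{lm}\label{var}
Suppose that \eqref{reg} holds for $H$, with $a\le\frac12$. If $h_\nu$ is absolutely continuous in $\nu$ and $F(\nu)=(A_Hh_\nu)(\nu)$, then
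$$
\|(1-E_j)F\|_{L^2(I;\cH)}\les2^{-aj}\Big(\|h_0\|+\int_0^1\|\p_\nu h_\nu\|\,d\nu\Big).
$$
\end{lm}

\begin{proof}
We have $F=A_Hh_0+\int_0^1\mathbf 1_{[\sigma,1]}\,A_H(\p_\sigma h_\sigma)\,d\sigma$. Multiplication by $\mathbf 1_{[\sigma,1]}$ commutes with $E_j$ except on one interval of length $2^{-j}$. On that interval we use the pointwise bound for $A_H$.
\end{proof}

Put
$$
M(t,\nu)=e^{t\ad H(\nu)},\qquad Y(t,\nu)=\int_0^tM(s,\nu)H'(\nu)\,ds.
$$
Thus $Y(t,\nu)$ is the right logarithmic derivative of $\nu\mapsto\exp tH(\nu)$. The next lemma treats the case in which $M$ and $Y$ do not oscillate rapidly in $\nu$. They may still do so in $t$.

\begin{lm}\label{slow}
Assume \eqref{bdd}, and assume that the functions $M(t,\cdot)$ and $Y(t,\cdot)$, $|t|\le2$, are tame. Then there is a subspace $\fh\subset\fs$ with a Euclidean norm $|\cdot|_*$ such that the following statements hold.

{\rm(i)} For $|t|\le2$ we have $Y(t,\nu)\in\fh$ and $M(t,\nu)\fh\subset\fh$, with $|Y|_*+\|M\|_*\les1$.

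{\rm(ii)} For every $h$ and $0<\de<1$ there is a smooth function $f$ on $I$, with values in the smooth vectors of $\pi$, such that $\|A_Hh-f\|_{L^2(I;\cH)}\les\de\|h\|$ and, for all $\nu\in I$,
\begin{equation}\label{smooth}
\|f(\nu)\|+\|f'(\nu)\|+\sup_{X\in\fh,\ |X|_*\le1}\|d\pi(X)f(\nu)\|\les\de^{-C}\|h\|.
\end{equation}

In particular \eqref{reg} holds for $H$.
\end{lm}

\begin{proof}
(i) Let $\Omega=[-2,2]\times I$. For $\omega_j=(\tau_j,\nu_j)\in\Omega$ set
$$
\xi_j=M(\omega_1)\cdots M(\omega_{j-1})Y(\omega_j).
$$
By \eqref{bdd}, the eigenvalues of $\ad H(\nu)$ have bounded real parts. Every polynomial of bounded degree in the entries of boundedly many $M(\omega_j)$ and $Y(\omega_j)$ is therefore admissible.

For quadratic forms $q$ on $\fs^*$, define $\Psi q(\ell)=\fint_\Omega q(\ell\circ M)$. This is a bounded linear map on a space of dimension at most $n^2$. Let $q_1(\ell)=\fint_\Omega\ell(Y)^2$ and
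\begin{equation}\label{q}
q(\ell)=\sum_{j=1}^{n^2}\Psi^{j-1}q_1(\ell)=\sum_{j=1}^{n^2}\fint_{\Omega^j}\ell(\xi_j)^2.
\end{equation}
By the Cayley--Hamilton theorem, $\Psi^{n^2}q_1$ is a combination, with bounded coefficients, of the nonnegative forms in this sum. Hence $\Psi q\les q$. Lemma~\ref{adm} upgrades this inequality and $q_1\le q$ to
$$
q(\ell\circ M(\omega))\les q(\ell),\qquad\ell(Y(\omega))^2\les q(\ell)\qquad(\omega\in\Omega).
$$
Let $\fh$ be the annihilator of the null space of $q$, with the norm dual to $q^{1/2}$. This proves (i). Applying Lemma~\ref{tamelm}(i) to matrix entries in an orthonormal basis of $\fh$, we also get
\begin{equation}\label{dstar}
|\p_\nu Y|_*+\|\p_\nu M\|_*\les1.
\end{equation}

(ii) If $\fh=0$, then $H$ is constant and the claim is trivial. Otherwise let $N=n^2\dim\fh$, and consider the operator
$$\Gamma=\sum_{j=1}^N\langle\,\cdot\,,\xi_j\rangle_*\,\xi_j$$
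on $\fh$. We claim that $\sup_{\Omega^N}\det\Gamma\ges1$.

To see this, we fix the $\omega_j$ in blocks of length $n^2$ and select one vector $\xi_j$ from each block. Suppose that $k<\dim\fh$ blocks have been fixed. Take a unit functional $\ell$ on $\fh$ that vanishes on the $k$ selected vectors. Since $M(t,\nu)^{-1}=M(-t,\nu)$, the functional $\ell\circ M(\omega_1)\cdots M(\omega_{kn^2})$ has norm $\ges1$. By \eqref{q}, the next block can be chosen to contain a vector with $|\ell(\xi_j)|\ges1$. The selected vectors thus have determinant $\ges1$ in absolute value, which proves the claim. By Lemma~\ref{adm},
\begin{equation}\label{det}
|\{\det\Gamma<2\sigma\}|\les\sigma^c,\qquad0<\sigma<1.
\end{equation}

Write $A=A_H$ and $\tau_j=t_j-t_{j-1}$. Then
$$
(A^*A)^Nh(t_0)=\fint\pi(\Phi)\,h(t_N)\,dt_1\cdots dt_N\,d\nu_1\cdots d\nu_N,
$$
where $\Phi=\exp(\tau_1H(\nu_1))\cdots\exp(\tau_NH(\nu_N))$. On smooth vectors we have $\p_{\nu_j}\pi(\Phi)=d\pi(\xi_j)\pi(\Phi)$. Let $\chi_0$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Denote by $P_\sigma$ the operator obtained by inserting
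$$
\chi=\chi_0(\det\Gamma/\sigma)\prod_{j=1}^N\chi_0(\nu_j/\sigma)\,\chi_0((1-\nu_j)/\sigma)
$$
in the integral. By \eqref{det} and the Cauchy--Schwarz inequality,
$$\|(A^*A)^N-P_\sigma\|\les\sigma^{c}.$$

Let $X\in\fh$ with $|X|_*\le1$. On the support of $\chi$ we have $X=\sum c_j\xi_j$, where $c_j=\langle\Gamma^{-1}X,\xi_j\rangle_*$. By (i) and \eqref{dstar}, $|\p_{\nu_j}(\chi c_j)|\les\sigma^{-2}$. If $h_1$ is a step function whose values are smooth vectors, integration by parts gives
$$
d\pi(X)P_\sigma h_1(t_0)=-\fint\sum_j\p_{\nu_j}(\chi c_j)\,\pi(\Phi)h_1(t_N).
$$
Hence $\|d\pi(X)P_\sigma h_1\|\les\sigma^{-2}\|h_1\|$.

Let $\psi(s)=s^{-N}\mathbf 1_{s\ge\de^2}$. Choose such an $h_1$ within $\de\|h\|$ of $\psi(A^*A)h$, so that $\|h_1\|\les\de^{-2N}\|h\|$, and set $f=AP_\sigma h_1$. The spectral theorem gives
$$
\|Ah-f\|\les(\de+\sigma^c\de^{-2N})\|h\|.
$$
We take $\sigma=\de^{(2N+1)/c}$. Then \eqref{smooth} follows from (i) and the identities
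\begin{align*}
d\pi(X)\pi(\exp tH)&=\pi(\exp tH)\,d\pi(M(-t,\nu)X),\\
\p_\nu\pi(\exp tH)&=d\pi(Y(t,\nu))\,\pi(\exp tH).
\end{align*}
Finally, $\|(1-E_j)Ah\|\les(\de+\de^{-C}2^{-j})\|h\|$, which gives \eqref{reg} for a suitable $\de$.
\end{proof}

In general $\ad H$ is large and $M$ oscillates rapidly in $\nu$. We remove the fastest oscillations by a conjugation that moves $H$ into a smaller Lie algebra.

\begin{proof}[Proof of Proposition~\ref{trace}]
We use induction on $n$, for all $K$ and all tame classes. The case $n=0$ is trivial. Let $\|h\|=1$.

\medskip
\noindent{\bf Step 1: One subinterval suffices.}
Enlarge the tame class so that it is closed under rescaled restriction. Let $\ep_j\le1$ be the supremum of $\|(1-E_j)A_Hh\|^2$ over all data allowed in the proposition. We will find a fixed $j_0$ and, for each $H$, a dyadic interval $I_0$ of length $2^{-j_0}$ such that the rescaled restriction of $H$ to $I_0$ satisfies \eqref{reg} uniformly. Using the definition of $\ep_j$ on the other intervals of that length, we then get
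$$
\ep_{j+j_0}\le(1-2^{-j_0})\ep_j+C2^{-2aj}.
$$
This implies that $\ep_j$ decays geometrically.

\medskip
\noindent{\bf Step 2: A spectral gap.}
Let $T=\max_I\|\ad H\|$, attained at $\nu_0$. If $T$ is bounded, then $M(t,\cdot)$ and $Y(t,\cdot)$ are tame by Lemma~\ref{tamelm}(ii), and Lemma~\ref{slow} applies on any subinterval. So we may assume that $T$ exceeds a large constant. Put
$$H_0=H/T,\qquad\Lambda=\ad H_0.$$
The spectral radius of $\Lambda(\nu_0)$ is $\ges1$. Otherwise a limiting argument would produce a nilpotent matrix of norm one whose exponential group is bounded by $K$, which is impossible.

Since there are at most $n$ eigenvalues, we can choose $r$, from a fixed finite set of positive numbers, such that no eigenvalue of $\Lambda(\nu_0)$ has modulus in $[r/2,4r]$ and some eigenvalue has modulus above $4r$. By Lemma~\ref{tamelm}(i), $\|\Lambda'\|\les1$. Hence, on a dyadic interval $I_0\ni\nu_0$ of fixed length, no eigenvalue of $\Lambda(\nu)$ has modulus in $[r,3r]$. We rescale $I_0$ to $I$.

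Let $\Pi(\nu)$ be the Riesz projection of $\Lambda(\nu)$ for the disc $|z|<2r$. Its range is a proper subspace of $\fs$ containing $H(\nu)$. It is a subalgebra, because generalized eigenvalues of the derivation $\Lambda$ add under brackets and there is no spectrum in $r\le|z|\le3r$.

Since $\Lambda$ is bounded, Lemma~\ref{slow} applies to $H_0$. Let $\fh$ and $|\cdot|_*$ be the resulting space and norm. The functions $M$ and $Y$ associated with $H_0$ are tame in $t$ as well. We differentiate them at $t=0$, and then differentiate in $\nu$, using Lemma~\ref{tamelm}(i) each time. It follows that $H_0'\in\fh$, that $\Lambda$ preserves $\fh$, and that
\begin{equation}\label{star}
|H_0'|_*+\|\Lambda\|_*+\|\Lambda'\|_*\les1.
\end{equation}

\medskip
\noindent{\bf Step 3: The conjugation.}
Let $\varphi(z)=0$ for $|z|<2r$ and $\varphi(z)=-1/z$ for $|z|>2r$. By Cauchy's formula and the Cayley--Hamilton theorem, $\varphi(\Lambda)=\sum_{k<n}c_k(\Lambda)\Lambda^k$, where the $c_k$ are real analytic on the set of matrices with no spectrum on $|z|=2r$. Define $B=\varphi(\Lambda)H_0'$. Then
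$$
H_0'+\Lambda B=\Pi H_0',\qquad\ad B=\sum_{k<n}c_k(\Lambda)\,[\Lambda,\cdot\,]^k(\Lambda').
$$
By Lemma~\ref{tamelm}(ii), $B$ is tame and $\ad B$ is bounded and tame. By \eqref{star}, $|B|_*+\|\ad B\|_*\les1$.

Let $V:I\to S$ solve $V'V^{-1}=B$ with $V(0)$ the identity, and let $W=\Ad V$. Then $W'=(\ad B)W$. Hence $W^{\pm1}$ are bounded and tame, they preserve $\fh$, and $\|W^{\pm1}\|_*\les1$.

Set $\tilde\Lambda=W^{-1}\Lambda W$ and $\tilde\Pi=W^{-1}\Pi W$. We have
$$
\tilde\Lambda'=W^{-1}\ad(H_0'+\Lambda B)\,W=W^{-1}\ad(\Pi H_0')\,W.
$$
As the range of $\Pi$ is a subalgebra, $(1-\tilde\Pi)\tilde\Lambda'\tilde\Pi=0$. Differentiating the Riesz integral gives $(1-\tilde\Pi)\tilde\Pi'\tilde\Pi=0$. Every differentiable family of projections satisfies $\tilde\Pi\tilde\Pi'\tilde\Pi=0$, so $\tilde\Pi'\tilde\Pi=0$. The range of $\tilde\Pi$ is therefore independent of $\nu$. It is the proper subalgebra $\fs_1=\Pi(0)\fs$. Thus
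$$H_1=W^{-1}H$$
is a tame curve in $\fs_1$. Moreover $e^{t\ad H_1(\nu)}$ is bounded on all of $\fs$ for $|t|\le2$.

\medskip
\noindent{\bf Step 4: Two time scales.}
Extend $h$ by zero and put $h_s(t)=h(s+t/T)$. Then
$$
A_Hh=\frac12\int_{-2}^2\pi(\exp sH)\,A_{H_0}h_s\,ds,\qquad\int\|h_s\|^2\,ds=2.
$$
Approximate $s\mapsto h_s$ by a step function and apply Lemma~\ref{slow}(ii) to each of its values. This yields functions $f_s$, with $\|A_Hh-F\|_{L^2(I;\cH)}\les\de$ for
$$F=\frac12\int_{-2}^2\pi(\exp sH)f_s\,ds,$$
such that the left side of \eqref{smooth} for $f_s$ is at most a number $m_s$, where $\int m_s^2\,ds\les\de^{-2C}$.

Let $k_s(\sigma,\nu)=\pi(V(\sigma)V(\nu)^{-1})f_s(\nu)$ for $\sigma,\nu\in I$. Up to a unitary factor, its partial derivatives are
$$
d\pi\big(W(\nu)W(\sigma)^{-1}B(\sigma)\big)f_s(\nu)\qquad\text{and}\qquad f_s'(\nu)-d\pi(B(\nu))f_s(\nu).
$$
By Step 3 both are $O(m_s)$. Now consider
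\begin{align*}
\mathcal F(\sigma,\nu)&=\pi(V(\sigma)V(\nu)^{-1})F(\nu)\\
&=\frac12\int_{-2}^2\pi\big(\exp sW(\sigma)H_1(\nu)\big)\,k_s(\sigma,\nu)\,ds.
\end{align*}
The induction hypothesis applies to the curve $2H_1$ in $\fs_1$. With Lemma~\ref{var}, it gives
\begin{equation}\label{one}
\|(1-E_i)\mathcal F(0,\cdot)\|\les\de^{-C}2^{-ai}.
\end{equation}
For fixed $\nu$, the curve $\sigma\mapsto2W(\sigma)H_1(\nu)$ has
$$
M(t,\sigma)=W(\sigma)\,e^{2t\ad H_1(\nu)}\,W(\sigma)^{-1},\qquad Y(t,\sigma)=(1-M(t,\sigma))B(\sigma).
$$
These are tame in $\sigma$, since the middle factor of $M$ is a constant matrix. Lemmas~\ref{slow} and~\ref{var} give
\begin{equation}\label{two}
\|(1-E_j)\mathcal F(\cdot,\nu)\|\les\de^{-C}2^{-aj}
\end{equation}
uniformly in $\nu$. We may use the same $a\in(0,\frac12]$ in \eqref{one} and \eqref{two}.

We have $F(\sigma)=\pi(V(\sigma))\mathcal F(0,\sigma)$. By \eqref{one}, $F$ differs in $L^2$ by $O(\de^{-C}2^{-ai})$ from
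$$
\sum_{\mathcal J}\mathbf 1_{\mathcal J}(\sigma)\fint_{\mathcal J}\mathcal F(\sigma,\nu)\,d\nu,
$$
where $\mathcal J$ runs over the dyadic intervals of length $2^{-i}$. For $j\ge i$ we apply \eqref{two} to each term and obtain
$$
\|(1-E_j)A_Hh\|\les\de+\de^{-C}\big(2^{-ai}+2^{i/2}2^{-aj}\big).
$$
Take $i=\lfloor aj\rfloor$ and let $\de$ be a small power of $2^{-j}$. This is the estimate required in Step 1.
\end{proof}

\section{Weighted estimates}\label{we}

The Fourier transform in $u$ turns $L$ into
$$L_\mu=|-i\nabla_x+\tfrac12J_\mu x|^2,\qquad J_\mu=\sum_k\mu_kJ_k.$$
Let $\fs$ be the Lie algebra of real polynomials of degree at most two in $(x,\xi)\in\R^{2d}$, with the Poisson bracket. The Schr\"odinger and metaplectic representations give a unitary representation $\pi$ on $L^2(\R^d)$ of the simply connected group with Lie algebra $\fs$. It satisfies $\pi(\exp P)=e^{iP^w}$, where $P^w$ is the Weyl quantization, and $e^{t\ad P}$ is composition with the Hamiltonian flow of $P$; see \cite[Chapter 4]{Fo}.

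\begin{proof}[Proof of Proposition~\ref{decay}]
Let $h(t)\in L^2(G)$ be supported in $\mathbb B$ for $|t|\le1$, with $\|h\|=1$, and let
$$F=\fint_{-1}^1e^{itTL}h(t)\,dt.$$
By duality it suffices to prove that
\begin{equation}\label{goal}
\|F\|_{L^2(|y|\ge4^{j+1})}\les2^{-aj},\qquad j\ge0,
\end{equation}
with $a=a(d)>0$, whenever $y$ is one of the coordinates $x_k$ or $u_k$.

For $\nu\in I$ put $F_\nu=e^{-i\nu y}F$ and $h_\nu=e^{-i\nu y}h$. If $|y|\ge4^{j+1}$, the average of $e^{-i\nu y}$ over an interval of length $4^{-j}$ has modulus at most $\frac12$. The left side of \eqref{goal} is therefore $\les\|(1-E_{2j})F_\nu\|_{L^2(I;L^2(G))}$.

Taking the Fourier transform in $u$, we find
$$
\wh F_\nu(\mu)=\big(A_{TH}\wh h_\nu(\mu)\big)(\nu),\qquad H(\nu)=|\xi+\nu e+\tfrac12J(\nu)x|^2.
$$
Here $J(\nu)=J_\mu+\nu J_k$ and $e=0$ if $y=u_k$, while $J(\nu)=J_\mu$ and $e$ is the $k$th unit vector if $y=x_k$. Let $m(\mu)$ be the $H^1(I)$ norm of $\nu\mapsto\wh h_\nu(\mu)$. Since $|y|\le1$ on $\mathbb B$, we have $\int m(\mu)^2d\mu\les1$.

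Set $R=2^j$. By Plancherel's theorem it is enough to show that
\begin{equation}\label{local}
\Big(\fint_{\mathcal J}\|(1-E_{2j})\wh F_\nu(\mu)\|_{L^2(\R^d)}^2\,d\nu\Big)^{1/2}\les R^{-a}m(\mu)
\end{equation}
for every $\mu$ and every dyadic interval $\mathcal J\subset I$ of length $1/R$. Let $b(\nu)$ be the least singular value of $J(\nu)$. It varies by at most $1/(2R)$ on $\mathcal J$.

\medskip
\noindent{\bf Case 1: $T\ge R$ and $b\le1/R$ on $\mathcal J$.}
Fix $\nu\in\mathcal J$. After a modulation and an orthogonal change of variables, $e^{itH(\nu)^w}$ is a tensor product of free propagators on lines and magnetic propagators on planes. If $b>0$, one factor has a kernel of modulus $b/(4\pi|\sin bt|)$, by Mehler's formula. If $b=0$, one factor has a kernel of modulus $(4\pi|t|)^{-1/2}$. All factors are unitary, so
$$
\|\mathbf 1_{|x|\le1}\,e^{itH(\nu)^w}\,\mathbf 1_{|x|\le1}\|\les\Big|\frac b{\sin bt}\Big|^{1/2},
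$$
where the right side means $|t|^{-1/2}$ if $b=0$. Its average over $|t|\le2T$ is $O(b^{1/2}+T^{-1/2})=O(R^{-1/2})$. Expanding the square of the norm and using Schur's test, we get $\|\wh F_\nu(\mu)\|\les R^{-1/4}m(\mu)$. This gives \eqref{local}.

\medskip
\noindent{\bf Case 2: $T\le R$, or $b\ge1/(2R)$ on $\mathcal J$.}
We construct a norm on $\fs$ for which $TH$ satisfies \eqref{bdd} on $\mathcal J$. Let
$$
D_\nu=(R^{-2}-J(\nu)^2)^{1/4},\qquad|(x,\xi)|_\nu^2=|D_\nu x|^2+|D_\nu^{-1}\xi|^2.
$$
For $\nu,\nu'\in\mathcal J$ we have $D_\nu^4\le3D_{\nu'}^4$. Since the square root is operator monotone and inversion reverses order, the norms $|\cdot|_\nu$ with $\nu\in\mathcal J$ are uniformly equivalent.

Fix $\nu$, write $J=J(\nu)$, and suppose first that $e=0$. With $v=\xi+\frac12Jx$ we have $|(x,\xi)|_\nu\sim|D_\nu x|+|D_\nu^{-1}v|$. The Hamiltonian flow is
$$
v(t)=e^{2tJ}v,\qquad x(t)=x+2\int_0^te^{2sJ}v\,ds.
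$$
For $|t|\le T$, letting $\beta$ run over the singular values of $J$, we have
$$
\Big\|D_\nu\int_0^te^{2sJ}ds\,D_\nu\Big\|\le\max_\beta\,(R^{-1}+\beta)\min(T,\beta^{-1})\les1.
$$
So the flow is bounded in $|\cdot|_\nu$ for $|t|\le T$. If $e\ne0$, the flow is conjugated by the translation through $(0,\nu e)$.

Fix $\nu_0\in\mathcal J$, and take a ball for $|\cdot|_{\nu_0}$ that is centered at the origin and contains $(0,e)$. All the flows above map this ball into a fixed multiple of itself. We give $\fs$ the $L^2$ norm over the ball. Then $TH$ satisfies \eqref{bdd} on $\mathcal J$ with $K=K(d)$.

The curve $TH$ is a polynomial of degree at most two in $\nu$. We rescale $\mathcal J$ to $I$, which turns $E_{2j}$ into $E_j$. Proposition~\ref{trace} and Lemma~\ref{var} now give \eqref{local}, with $a$ depending only on $d$.
\end{proof}

\section{Proof of main results}\label{pf}

\begin{proof}[Proof of Theorem~\ref{weighted}]
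Take $\al_0=2a_0$. By (a) we may assume that $\al>0$. Let $\Omega_k=\{2^{k-1}<|g|\le2^k\}$ and $f_l=f\mathbf 1_{\Omega_l}$. The operator $T_*^\la$ commutes with dilations. Using (a) for $l\le k$ and Lemma~\ref{offdiag} for $l>k$, we obtain
$$
2^{-k\al/2}\|T_*^\la f_l\|_{L^2(\Omega_k)}\les c_{l-k}\,2^{-l\al/2}\|f_l\|_2,
$$
where $c_i=2^{i\al/2}$ for $i\le0$ and $c_i=i\,2^{-i(a_0-\al/2)}$ for $i>0$. This sequence is summable. Young's inequality gives \eqref{wmax} for $f\in L^2\cap L^2(w_\al)$.

By duality, $T_R^\la$ is bounded on $L^2(w_\al^{-1})$. By (b), $K_R$ is the image of a Schwartz function under $T_R^\la$, so $K_R\in L^2((1+|g|)^\al)$. Thus $f*K_R$ converges absolutely at every point when $f\in L^2(w_\al)$, and its value depends continuously on $f$. Fatou's lemma extends \eqref{wmax} to all such $f$. Almost everywhere convergence holds on the dense subspace $L^2\cap L^2(w_\al)$ by (a), and \eqref{wmax} extends it to the whole space.
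\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\al$ with $Q(1-\frac2p)<\al<\al_0$. If $f\in L^p$, H\"older's inequality shows that $f\mathbf 1_{\mathbb B}\in L^2$ and $f-f\mathbf 1_{\mathbb B}\in L^2(w_\al)$. Theorem~\ref{weighted} applies to both pieces.
\end{proof}

\section{A group of step three}\label{three}

On $\R^{11}$, with coordinates $(x,y,w)\in\R\times\R^2\times\R^8$, consider the vector fields $\p_x$, $\p_{y_1}$, $\p_{y_2}$ and
\begin{align*}
U_1&=\p_{w_1}+x\p_{w_3}+y_1\p_{w_5}+y_2\p_{w_7}+\tfrac18xy_1\p_{w_8},\\
U_2&=\p_{w_2}+x\p_{w_4}+y_2\p_{w_6}+y_1\p_{w_7}-\tfrac38xy_2\p_{w_8}.
\end{align*}
They generate a stratified Lie algebra with layers of dimensions $5,5,1$, which acts simply transitively. They are thus left-invariant fields on a stratified group $G=\R^{11}$ of step three. Lebesgue measure is a Haar measure, and the coordinate $x$ is a homomorphism. Let
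$$L=-\p_x^2-\Delta_y-U_1^2-U_2^2.$$
The next lemma shows that a resolvent of $L$ can gather a widely spread function into a fixed compact set.

\begin{lm}\label{mode}
There are a compact set $\mathcal K\subset G$ and $c_0>0$ such that, for every large $N$, some $h\in L^2(G)$ satisfies
$$
\|h\|_2\les1,\qquad\sup_x\int|h|^2\,dy\,dw\les N^{-1/3},
$$
and
$$
\|(L-4N^4-i)^{-1}h\|_{L^2(\mathcal K)}\ge c_0.
$$
\end{lm}

\begin{proof}
The Fourier transform in $w$ turns $L$ into
$$L_\eta=-\p_x^2-\Delta_y+|\gamma(x)+A(x)y|^2,$$
where
$$
\gamma(x)=\begin{pmatrix}\eta_1+\eta_3x\\ \eta_2+\eta_4x\end{pmatrix},\qquad
A(x)=\begin{pmatrix}\eta_5+\frac18\eta_8x&\eta_7\\ \eta_7&\eta_6-\frac38\eta_8x\end{pmatrix}.
$$
We work in the ball $|\eta-\eta^0|\le\ep$, where
$$\eta^0=(0,0,0,0,N^4,N^4,\tfrac12\sqrt N,N)$$
and $\ep\le1$ will be fixed later. Until then, constants do not depend on $\ep$. Write $\omega=\eta_8$.

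For $|x|\le2N^2$ we have $A=N^4(1+O(1/N))$. Put
$$z=y+A^{-1}\gamma,\qquad\Phi(x,y)=N^4z\,e^{-z\cdot Az/2}\in\R^2.$$
A direct computation gives
$$
(-\Delta_y+|Az|^2)\Phi=(\tr A+2A)\Phi,
$$
and
\begin{equation}\label{pencil}
\tr A+2A=4N^4+\begin{pmatrix}0&\sqrt N\\ \sqrt N&-\omega x\end{pmatrix}+O(\ep).
\end{equation}
Since $A'=O(N)$ and $|\p_xz|+|\p_x^2z|\les N^{-4}$, we also have
\begin{equation}\label{adia}
\|\Phi\|_{L^2_y}\les1,\qquad\|\p_x\Phi\|_{L^2_y}+\|\p_x^2\Phi\|_{L^2_y}\les N^{-2}.
\end{equation}

Let $\chi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$, and let
$$
\beta(\xi)=\exp\Big(\frac{iN}\omega\int_0^\xi\frac{ds}{s^2-i}\Big).
$$
Then $|\beta|\sim1$ and $\|\beta'\|_1\les1$. Define $v=(v_1,v_2)$ on $\R$ by
$$
\wh v_2(\xi)=N^{-1/2}e^{-i\xi^3/(3\omega)}\beta(\xi)\chi(\xi/N),\qquad\wh v_1(\xi)=-\frac{\sqrt N\,\wh v_2(\xi)}{\xi^2-i},
$$
where $\wh v(\xi)=\int v(x)e^{-ix\xi}dx$. Since multiplication by $x$ corresponds to $i\p_\xi$, we find
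\begin{equation}\label{system}
\begin{aligned}
-v_1''-iv_1+\sqrt N\,v_2&=0,\\
-v_2''-(\omega x+i)v_2+\sqrt N\,v_1&=r,
\end{aligned}
\end{equation}
with
$$
\wh r(\xi)=-iN^{-1/2}e^{-i\xi^3/(3\omega)}\beta(\xi)\Big(\frac\omega N\chi'(\xi/N)+\chi(\xi/N)\Big).
$$
Clearly $\|v\|_2+\|r\|_2\les1$ and $\|v'\|_2\les N$. Van der Corput's lemma, applied with the third derivative of the phase, gives
\begin{equation}\label{spread}
\|v_2\|_\infty+\|r\|_\infty\les N^{-1/2}N^{1/3}=N^{-1/6}.
\end{equation}
By dominated convergence, $v_1$ tends in $L^2$ to a fixed function $v_\infty\ne0$ as $N\to\infty$, uniformly in $\eta$.

Set $\psi_\eta=\chi(x/N^2)\,v\cdot\Phi$ and $h_\eta=\chi(x/N^2)\,r\,\Phi_2$. By \eqref{pencil}, \eqref{adia} and \eqref{system},
$$
\|(L_\eta-4N^4-i)\psi_\eta-h_\eta\|_{L^2(\R^3)}\les\ep+N^{-1}.
$$
Take a Schwartz function $\theta$ on $\R^8$ with $\|\theta\|_2=1$ and with $\wh\theta$ supported in $|\eta|<\ep$. Let $\psi$ and $h$ have partial Fourier transforms $\wh\theta(\eta-\eta^0)\psi_\eta$ and $\wh\theta(\eta-\eta^0)h_\eta$. The two upper bounds for $h$ follow from Plancherel's theorem and \eqref{spread}. As the resolvent has norm at most one,
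\begin{equation}\label{res}
\|\psi-(L-4N^4-i)^{-1}h\|_2\les\ep+N^{-1}.
\end{equation}

Fix $l$ such that $v_\infty\ne0$ in $L^2(-l,l)$. On the strip $|x|\le l$, the difference between $\psi$ and
$$
v_\infty(x)\,N^4y_1e^{-N^4|y|^2/2}\,\theta(w)e^{i\eta^0\cdot w}
$$
tends to zero in $L^2$ as $N\to\infty$. Hence $\|\psi\|_{L^2(\mathcal K)}\ge2c_0$ for large $N$, where $c_0>0$ is independent of $\ep$ and the compact set $\mathcal K$ depends only on $\theta$. We now fix $\ep$ small enough and use \eqref{res}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
For $s=3$ we use the group above. For $s>3$ we take its product with a stratified group $G'$ of step $s$, and the sub-Laplacian $L+L'$. Lemma~\ref{mode} remains true, with the integral taken over all variables except $x$. Indeed, it suffices to multiply $\psi$ and $h$ by a fixed Schwartz function $\theta_1$ on $G'$ with $\|\theta_1\|_2=1$ and $\|L'\theta_1\|_2\le\ep$. Such a function is obtained by dilation.

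Let $E=4N^4$, let $\varphi\in C_c^\infty(\frac12,2)$ equal $1$ near $1$, and put
$$m_N(\zeta)=\frac{\varphi(\zeta/E)}{\zeta-E-i}.$$
This function differs from $(\zeta-E-i)^{-1}$ by $O(1/E)$. Hence $\|m_N(L)h\|_{L^2(\mathcal K)}\ge c_0/2$ for large $N$.

We randomize over left translations, following the idea of \cite{St}. Let $\mathcal U=\mathbb B\mathcal K^{-1}$, and let $(e_k)$ be an orthonormal basis of $L^2(\mathcal U)$. Since $x$ is a homomorphism,
$$
\sum_k|e_k*h(g)|^2=\int_{\mathcal U}|h(g_1^{-1}g)|^2\,dg_1\les N^{-1/3}.
$$
The integral of this sum over $G$ is $O(1)$. The same identity gives
$$\sum_k|e_k*m_N(L)h|^2\ge c_0^2/4\quad\text{on }\mathbb B.$$
A finite partial sum of the last series is at least $c_0^2/8$ on half of $\mathbb B$. Consider $\sum\pm e_k*h$ over these indices, and recall that $m_N(L)$ commutes with left convolution. By the inequalities of Khintchine, Paley--Zygmund and Chebyshev, some choice of signs gives a function $f_N\in L^2\cap L^p$ with
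\begin{equation}\label{fN}
\|f_N\|_p\les N^{-\frac13(\frac12-\frac1p)},\qquad\big|\{g\in\mathbb B:|m_N(L)f_N(g)|\ge c\}\big|\ge c.
\end{equation}
Let $\tilde\varphi\in C_c^\infty(\frac14,4)$ equal $1$ on $[\frac12,2]$. By (b), replacing $f_N$ by $\tilde\varphi(L/E)f_N$ preserves \eqref{fN}. So we may assume that $f_N$ has spectrum in $[E/4,4E]$.

Since $0<\la<1$, fractional integration gives
$$
m_N(\zeta)=\int_\zeta^{\infty}(R-\zeta)^\la\kappa(R)\,dR,\qquad\kappa(R)=c_\la\int_0^\infty t^{-\la}m_N''(R+t)\,dt.
$$
Here $\kappa(R)=0$ for $R\ge2E$. Integrating by parts in the range $t\ge1$, we see that $\|\kappa\|_1\les\|m_N'\|_1+\|m_N''\|_1\les1$. Therefore
\begin{equation}\label{subord}
|m_N(L)f|\les N^{4\la}\sup_{0<R\le2E}|T_R^\la f|,\qquad f\in L^2.
\end{equation}

Let $N_j=4^j$ and, with $j_1$ large,
$$f=\sum_{j\ge j_1}jN_j^{4\la}f_{N_j}.$$
The series converges in $L^p$ by \eqref{fN}, because $4\la<\frac13(\frac12-\frac1p)$. Its terms have disjoint spectra, and only finitely many of them contribute to $T_R^\la f$ for bounded $R$. Applying \eqref{subord} to a partial sum, we find that $T_*^\la f\ges j$ on a subset of $\mathbb B$ of measure at least $c$. The points lying in infinitely many of these subsets form a set of measure at least $c$, and there $T_*^\la f=\infty$. Since $T_R^\la f$ is bounded for $R$ in bounded intervals, the theorem follows.
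\end{proof}

\end{document}
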